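# Linearized Modes and Ghost-Free Truncations in General Extended Gravities

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the positive-energy normalizable modes of an arbitrary local metric theory of gravity around AdS$_D$, $D\ge4$. The masses may be degenerate to any order, and the trace is not assumed to decouple. All modes, including descendants and log modes, are given by one residue formula involving two polynomials. At the partially massless point the trace mixes with the spin-2 modes, and log modes appear even when the roots of both polynomials are simple. We compute the inner products and determine exactly which particles an AdS-invariant ghost-free truncation can keep. We then show that in every critical theory, of any rank and with any interactions, each positive-norm state of such a truncation sources the highest logarithm at second order.

## 1 Introduction

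Curvature-squared terms improve the ultraviolet behavior of gravity at the price of a massive spin-2 ghost [1]. In anti-de Sitter (AdS) spacetime there are two proposals for evading it. One tunes the couplings to a critical point, where the mass vanishes and log modes appear [2]. The other gives the ghost a slower falloff than the graviton, so that a boundary condition removes it [3]. To assess either proposal one needs the linearized modes explicitly.

Chen, Lü and Shao [4], building on [5, 6, 7], gave the highest weight scalar, vector and spin-2 modes and their log partners in general dimensions, with checks up to $D=11$. They assumed that the trace decouples from the spin-2 modes. Their solutions were extended to higher spins in [8]. They were also applied to polycritical gravities, which have no scalar and a massless graviton of multiplicity, or rank, $n$ [9, 10]. The linearized equations of a general metric theory are known [11, 12], but we know of no solution of them that covers all degenerate cases.

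Unitary truncations have been studied in particular models. Porrati and Roberts [13] concluded that critical gravity has none. Following the toy model of [14], Kleinschmidt, Nutma and Virmani [10] found that discarding the higher logarithms leaves a graviton for odd rank and nothing for even rank. Apolo and Porrati [15] showed that for rank three and $D=3,4$ this truncation fails at second order, by a mechanism known from chiral gravity [16]. The same failure was expected for all ranks [10]. Altas and Tekin [17] derived the corresponding second-order constraint for critical theories with the standard falloff.

In this paper we treat every generally covariant metric Lagrangian with finitely many derivatives and an AdS vacuum in $D\ge4$. There are three results.

1. We obtain all normalizable modes of positive energy in closed form, with no assumption on the trace or on the masses.
2. We find the largest physical space that a ghost-free truncation can have. In particular, even rank admits a unitary massive vector for one overall sign of the action. For odd rank $n\ge3$, the logarithmic falloff that keeps the graviton also admits ghosts.
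3. We prove the second-order obstruction for all ranks, dimensions $D\ge4$ and interactions, with any additional massive modes present.

In section 2 we set up the formalism. Section 3 gives the scalar, vector and spin-2 modes with all their descendants. In section 4 we obtain the log modes and the general solution. The inner products are computed in section 5 and the truncations are classified in section 6. Section 7 treats the second order, and we conclude in section 8.

## 2 General formalism

### 2.1 Coordinates and modes

We write $D=d+1$ and set the AdS radius to one, so that $R_{\mu\nu}=-d\,g_{\mu\nu}$. In global coordinates,
$$ds^2=-\cosh^2\!\rho\,d\tau^2+d\rho^2+\sinh^2\!\rho\;dn^idn^i,$$
where $n^i$ is a unit vector in $\mathbb R^d$. We put $r=\sinh\rho$. As in radial quantization, we introduce
$$z=\frac{e^{-i\tau}}{\cosh\rho},\qquad x^i=e^{-i\tau}\tanh\rho\;n^i,\qquad ds^2=\frac{dz^2+dx^idx^i}{z^2}.\tag{1}$$
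These functions are smooth on all of AdS, and $\log z=-i\tau-\log\cosh\rho$ is the log factor of [4, 7]. All components below refer to the complex orthonormal frame
$$e^z=\frac{dz}{z}=-i\,d\tau-\tanh\rho\,d\rho,\qquad e^i=\frac{dx^i}{z}=\sinh\rho\,(dn^i-in^id\tau)+\frac{n^id\rho}{\cosh\rho}.\tag{2}$$
It is related to the static orthonormal frame by a bounded matrix with bounded inverse. With $\theta=z\partial_z$, the covariant derivative is
$$\nabla_z=\theta,\qquad \nabla_iA_j=z\partial_iA_j-\delta_{ij}A_z,\qquad \nabla_iA_z=z\partial_iA_z+A_i.\tag{3}$$
Besides the $SO(d)$ rotations, the generators of $SO(2,d)$ are
$$H=i\partial_\tau=\theta+x\cdot\partial,\qquad K_i=\partial_i,\qquad P_i=-\bar K_i=2x_iH-(x^2+z^2)\partial_i.\tag{4}$$
They act as Lie derivatives. The $K_i$ lower the energy and the $P_i$ raise it.

By a *mode* we mean a tensor field whose components are finite sums of terms
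$$z^E(\log z)^k\times(\text{polynomial in }x),\qquad \mathrm{Re}\,E>d/2.$$
Equivalently, a mode is a sum of generalized eigenstates of $H$ that is annihilated by a power of the lowering operators and is $O(r^{-d/2-\delta})$ for some $\delta>0$. Indeed, a field annihilated by the $K_i$ and by a power of $H-E$ has components $z^E$ times polynomials in $\log z$, and one inducts on the degree in $x$.

Thus the modes include every positive-energy multiplet with this falloff, whether or not it is generated by a single state. Gauge parameters are also taken to be modes.

### 2.2 Linearized equations

Let $X=-\Delta_L-2d$, where $\Delta_L$ is the Lichnerowicz operator:
$$X\phi=(\Box-2d)\phi,\qquad XA=(\Box-d)A,\qquad Xh=(\Box+2)h-2g\,\mathrm{tr}\,h.\tag{5}$$
Up to a constant this is the Casimir operator, so it commutes with all invariant operators. On transverse traceless (TT) tensors its eigenvalue $\lambda$ is the mass parameter $M_2^2$ of [4]. By (3), each mode lies in a finite-dimensional space preserved by $X$. Every mode is therefore a sum of generalized eigenvectors of $X$.

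We write $\nabla\xi$ for $\nabla_{(\mu}\xi_{\nu)}$. The linearized Ricci scalar, its adjoint, and $-2$ times the linearized cosmological Einstein tensor are
$$
\begin{aligned}
\mathcal Rh&=\nabla\cdot\nabla\cdot h-(\Box-d)\,\mathrm{tr}\,h,\qquad \mathcal R^\dagger\phi=\nabla\nabla\phi-g(\Box-d)\phi,\\
\mathcal Gh&=Xh-2\nabla(\nabla\cdot h)+\nabla\nabla\,\mathrm{tr}\,h+g\,\mathcal Rh .
\end{aligned}\tag{6}
$$
They satisfy
$$\mathcal G(g\phi)=(d-1)\mathcal R^\dagger\phi,\qquad \mathrm{tr}\,\mathcal R^\dagger\phi=\mathcal R(g\phi)=-d\,(X+d-1)\phi.\tag{7}$$

Write the quadratic action as $\frac12\int\!\sqrt{-g}\,h\cdot\mathcal Eh$. Then
$$\mathcal E=a(X)\,\mathcal G+\mathcal R^\dagger\,b(X)\,\mathcal R\tag{8}$$
for two real polynomials $a$ and $b$ (compare [11, 12]).

To see this, note that $\mathcal E$ is self-adjoint, AdS invariant and annihilates $\nabla\xi$. If it has order $N$, its leading symbol at a timelike covector $k$ is, by Schur's lemma, a combination of the transverse spin-2 and spin-0 projectors. It is thus a combination of the symbols of $\mathcal G$ and $\mathcal R^\dagger\mathcal R$, multiplied by $|k|^{N-2}$ and $|k|^{N-4}$. This is polynomial in $k$ only if the powers that occur are even and nonnegative. Subtracting the corresponding term of (8) lowers the order, and we iterate.

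It is convenient to trade $b$ for
$$c(\lambda)=a(\lambda)-\frac{d}{d-1}\,(\lambda+d-1)\,b(\lambda).\tag{9}$$
The linearized theory is then a pair $(a,c)$ subject only to $a(1-d)=c(1-d)$. The value $\lambda=1-d$ is the partially massless point [18]. For a TT tensor $t$ and a scalar $\phi$,
$$\mathcal Et=Xa(X)\,t,\qquad \mathcal E(g\phi)=(d-1)\mathcal R^\dagger c(X)\phi,\qquad \mathrm{tr}\,\mathcal Eh=(d-1)c(X)\mathcal Rh.\tag{10}$$

Einstein gravity has $a=c=\frac12$. Polycritical gravity of rank $n$ has $c$ constant and $a=c\,(\lambda/(1-d))^{n-1}$. With $S_{\mu\nu}=R_{\mu\nu}+d\,g_{\mu\nu}$, quadratic gravity is
$$\mathcal L=\gamma\big(R+d(d-1)\big)+\alpha S_{\mu\nu}S^{\mu\nu}+\beta (S^\mu{}_\mu)^2,\qquad a=\tfrac12(\gamma+\alpha\lambda),\quad b=\alpha+2\beta.\tag{11}$$
Until the end of section 6 we assume that neither $a$ nor $c$ vanishes identically.

Every symmetric tensor mode has a York decomposition into modes,
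$$h=t+g\phi+\nabla\xi,\qquad t\ \text{TT}.\tag{12}$$
To find $\xi$ we must match the divergences of the traceless parts of $\nabla\xi$ and $h$. The terms of this equation without $x$ derivatives act on $\xi_i$ and $\xi_z$ as nonzero multiples of $(\theta+1)(\theta-d-1)$. This operator maps $z^E\,\mathbb C[\log z]$ onto itself, and the other terms lower the degree in $x$. A solution therefore exists by induction. It is not unique, and this will be the source of the mixing.

## 3 Linearized modes in general AdS$_D$

Let $w=z^2\partial_i\partial_i$ and $F(w)={}_0F_1(E-\frac d2+1;-\frac w4)$. The series terminates on polynomials in $x$. With $\Box_0=\theta(\theta-d)+w$ we have
$$4wF''+(4E-2d+4)F'+F=0,\qquad \big(\Box_0-E(E-d)\big)z^{E+2j}F^{(j)}=-j\,z^{E+2j}F^{(j-1)}.\tag{13}$$
For $j=0$ the second relation is equivalent to the first, and it follows for $j>0$ by differentiating with respect to $\partial_i\partial_i$. We abbreviate $m=E-d$. The formulas below are polynomial versions of the Bessel solutions in Poincaré coordinates (see [19] for spin 2).

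**Scalar modes:**

For any polynomial $q(x)$,
$$\Phi_E[q]=z^EF\,q\tag{14}$$
satisfies $\Box\Phi=E(E-d)\Phi$.

**Vector modes:**

By (3), a transverse vector obeys $(\theta-d)A_z+z\partial_iA_i=0$, and $(\Box+1)A$ has components $z\Box_0(z^{-1}A_z)$ and $\Box_0A_i-2z\partial_iA_z$. For any polynomial vector $v_i(x)$, (13) shows that the field $A_E[v]$ with
$$A_z=-\frac{z^{E+1}F\,\partial\cdot v}{m+1},\qquad A_i=z^EF\,v_i+\frac{2z^{E+2}F'\,\partial_i\,\partial\cdot v}{m+1}\tag{15}$$
is transverse and satisfies $(\Box+1)A=E(E-d)A$.

**Spin-2 modes:**

For a traceless tensor, transversality reads $(\theta-d-1)h_{za}+z\partial_ih_{ia}=0$ with $a=z,i$. Using it, we find
$$
\begin{aligned}
(Xh)_{zz}&=z^2\Box_0(z^{-2}h_{zz}),\\
(Xh)_{zi}&=z\Box_0(z^{-1}h_{zi})-2z\partial_ih_{zz},\\
(Xh)_{ij}&=\Box_0h_{ij}-4z\partial_{(i}h_{j)z}+2\delta_{ij}h_{zz}.
\end{aligned}\tag{16}
$$
Let $p_{ij}(x)$ be a symmetric traceless polynomial. Put $p_i=\partial_jp_{ij}$ and $\hat p=\partial_i\partial_jp_{ij}/(m(m+1))$, and define $\psi_E[p]$ by
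$$
\begin{aligned}
\psi_{zz}&=z^{E+2}F\,\hat p,\\
\psi_{zi}&=-\tfrac1m\,z^{E+1}F\,p_i-2z^{E+3}F'\,\partial_i\hat p,\\
\psi_{ij}&=z^EF\,p_{ij}+\tfrac4m\,z^{E+2}F'\,\partial_{(i}p_{j)}+\big(4z^{E+4}F''\partial_i\partial_j+2\delta_{ij}z^{E+2}F'\big)\hat p .
\end{aligned}\tag{17}
$$
The trace vanishes by the first relation in (13). The divergence cancels term by term on using $\theta w=2w$. The second relation in (13), together with (16), gives $X\psi=E(E-d)\psi$.

For constant null polarizations, (14), (15) and (17) are the highest weight solutions of [4], which are thereby established in every dimension. The poles of (17) at $E=d$ and $E=d-1$ are visible only in the descendants.

The eigenvalue $\lambda$ of $X$ corresponds, for spin 2 and spin 0, to the energies
$$E_2(\lambda)=\tfrac d2+\sqrt{\tfrac{d^2}4+\lambda},\qquad E_0(\lambda)=\tfrac d2+\sqrt{\tfrac{d^2}4+2d+\lambda}.\tag{18}$$
We call $\lambda$ *admissible* for a given spin if the square root has positive real part. For real $\lambda$ this is the strict Breitenlohner–Freedman bound. Both $0$ and $1-d$ are admissible for both spins, and $E_2(0)=d$, $E_2(1-d)=d-1$, $E_0(1-d)=d+1$.

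**Lowest terms:**

Let $t\neq0$ be a TT mode annihilated by a power of $X-\lambda_0$. Consider its terms with a power $z^e$ of smallest real part. Transversality forces their $za$ components to vanish unless $e=d+1$, in which case these components contain no logarithm. At this order (16) acts as $\theta(\theta-d)$ on the traceless $ij$ part, as $(\theta-1)(\theta-1-d)$ on $t_{zi}$, and as $(\theta-2)(\theta-2-d)$ on $t_{zz}$. So there are only three possibilities for the lowest term.

- (i) $e=E_2(\lambda_0)$, with only traceless $ij$ components.
- (ii) $\lambda_0=0$, with $t_{zi}=z^{d+1}v_i(x)$.
- (iii) $\lambda_0=1-d$, with $t_{zz}=z^{d+1}q(x)$ and $t_{ij}=-\delta_{ij}t_{zz}/d$.

For a scalar, the only possibility is $e=E_0(\lambda_0)$.

**Action of the generators:**

It follows that for generic $E$ a solution is fixed by its $z^E$ coefficient. The generators therefore act on $\psi_E[p]$ by acting on $p$, and this extends to all $E$ by analyticity. Write $p=p_{ij}\zeta^i\zeta^j$ modulo $\zeta^2$. Then (4) gives $K_i=\partial_i$, $H=E+x\cdot\partial$ and
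$$P_i=2x_i(E+x\cdot\partial)-x^2\partial_i+2\big(\zeta_i\,x\cdot\partial_\zeta-x\cdot\zeta\;\partial_{\zeta^i}\big).$$
For a constant vector $\epsilon$ we obtain
$$P_i\big[\zeta_i\,\epsilon\cdot\zeta\big]=2m\,(x\cdot\zeta)(\epsilon\cdot\zeta),\qquad P_iP_j\big[\zeta_i\zeta_j\big]=4m(m+1)(x\cdot\zeta)^2.\tag{19}$$

The same formulas on polynomials of degree $s$ in $\zeta$ define a representation $\mathcal P(E,s)$, dual to a generalized Verma module. Let $D(E,s)$ be the irreducible representation with lowest energy $E$ and spin $s$. We need the following standard fact. For $\mathrm{Re}\,E>d/2$ and $s=0,2$, the only constituents of $\mathcal P(E,s)$ other than $D(E,s)$ are
$$D(d+1,1)\ \text{ in }\ \mathcal P(d,2),\qquad D(d+1,0)\ \text{ in }\ \mathcal P(d-1,2).\tag{20}$$

To derive it, suppose a constituent has lowest energy $E+j$, $j\ge1$, and $SO(d)$ weight $(l_1,l_2,\dots)$. By Harish-Chandra's theorem [20], the lists
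$$\big(E-\tfrac d2;\ s+\tfrac d2-1,\ \tfrac d2-2,\dots\big)\quad\text{and}\quad\big(E+j-\tfrac d2;\ l_1+\tfrac d2-1,\ l_2+\tfrac d2-2,\dots\big)$$
agree up to order and signs. Their first entries have different moduli, and within each list the last $\lfloor d/2\rfloor$ entries have distinct moduli. Hence $E-\frac d2$ is a positive element of $\frac d2+\mathbb Z$ that does not recur in its own list, which gives $E\ge d-1$. The entry $E+j-\frac d2$ can then only equal $s+\frac d2-1$. So $E+j=d+s-1$, $l_1=E-d+1<s$, and the other $l_i$ vanish. This is (20).

## 4 Log modes

### 4.1 The general solution

Log modes are derivatives with respect to the mass [4, 7], which we write as residues. Fix an admissible $\lambda_0$, put $y=\lambda-\lambda_0$, and let Res denote the residue at $y=0$. For polynomials $\tilde p,\tilde q$ in $x$ depending meromorphically on $\lambda$, we write $\psi[\tilde p]=\psi_{E_2(\lambda)}[\tilde p(\lambda)]$ and $\Phi[\tilde q]=\Phi_{E_0(\lambda)}[\tilde q(\lambda)]$.

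On $\mathrm{Res}\,\psi[\tilde p]$ the operator $X$ acts by multiplying $\tilde p$ by $\lambda$. The coefficient of $z^{E_2(\lambda_0)}$ determines the polar part of $\tilde p$ and is determined by it. A pole of order $k$ gives $(\log z)^{k-1}$. The same holds for scalars.

If $p$ is holomorphic, $\mathrm{Res}\,\psi[p]$ vanishes except at the poles of (17), where
$$
\begin{aligned}
\lambda_0=0:&\qquad \mathrm{Res}\,\psi[p]=-\frac{2d}{d+2}\,\nabla A_{d+1}\big[\partial_jp_{ij}(0)\big],\\
\lambda_0=1-d:&\qquad \mathrm{Res}\,\psi[p]=-\frac{d-2}{d(d+2)}\,\mathcal R^\dagger\Phi_{d+1}\big[\partial_i\partial_jp_{ij}(1-d)\big].
\end{aligned}\tag{21}
$$
In each line both sides are TT eigenmodes of $X$ with no term of type (i), so it suffices to compare lowest terms. These follow from (17) and from
$$(\nabla A_{d+1}[v])_{zi}=\tfrac{d+2}2\,z^{d+1}v_i+\dots,\qquad (\mathcal R^\dagger\Phi_{d+1}[q])_{zz}=d(d+2)\,z^{d+1}q+\dots$$

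The divergence maps traceless polynomials onto all polynomial vectors. This is because its adjoint, which sends $v$ to the traceless part of $x_{(i}v_{j)}$, is injective. Hence (21) realizes all lowest terms of types (ii) and (iii). By subtracting lowest terms, we conclude that every TT generalized eigenmode is of the form $\mathrm{Res}\,\psi[\tilde p]$, and every scalar one is of the form $\mathrm{Res}\,\Phi[\tilde q]$.

**Theorem 1.** *Up to gauge, the modes that solve $\mathcal Eh=0$ are exactly the finite sums over $\lambda_0$ of*
$$h=\mathrm{Res}\left\{\frac{\psi[p]}{\lambda\,a(\lambda)}+\frac{g\,\Phi[q]}{(\lambda+d-1)\,c(\lambda)}\right\}.\tag{22}$$
*Here $p$ and $q$ are holomorphic at $\lambda_0$, and each term is present only if $\lambda_0$ is admissible for its spin. The only constraints are*
$$
\begin{aligned}
\partial_jp_{ij}&=0&&\text{at }\lambda=\lambda_0=0,\\
(d-2)\,\partial_i\partial_jp_{ij}&=d(d-1)(d+2)\,q&&\text{at }\lambda=\lambda_0=1-d.
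\end{aligned}\tag{23}
$$
*A mode $t+g\phi$ is pure gauge if and only if, for some $v$,*
$$(X+d-1)\phi=0,\qquad t=\mathcal R^\dagger\phi+\nabla A_{d+1}[v].\tag{24}$$

*Proof.* By (12) we may take $h=\mathrm{Res}\{\psi[\tilde p]+g\Phi[\tilde q]\}$. Then (10) gives
$$\mathcal Eh=\mathrm{Res}\big\{\lambda a\,\psi[\tilde p]+(d-1)\,c\,\mathcal R^\dagger\Phi[\tilde q]\big\}.$$
By (7), the trace vanishes exactly when $q=(\lambda+d-1)c\,\tilde q$ is holomorphic. The second term then vanishes, except at $\lambda_0=1-d$, where it is $(d-1)\mathcal R^\dagger\Phi_{d+1}[q(1-d)]$. It has no term of type (i), so $p=\lambda a\,\tilde p$ must be holomorphic as well. What remains of the equation is, by (21), the condition (23).

If $(X+d-1)\phi=0$, then $\mathcal R^\dagger\phi+g\phi=\nabla\nabla\phi$, so (24) is pure gauge. Conversely, let $t+g\phi=\nabla\xi$. Applying $\mathrm{tr}\,\mathcal G$ gives $(X+d-1)\phi=0$. Then $t-\mathcal R^\dagger\phi$ is TT and pure gauge, hence annihilated by $X$. The lowest term of any nonzero $\nabla\xi'$ has a nonzero $za$ component, because
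$$(\nabla\xi')_{zz}=\theta\xi'_z,\qquad 2(\nabla\xi')_{zi}=(\theta+1)\xi'_i+z\partial_i\xi'_z .$$
It is therefore of type (ii), which gives (24). ∎

From now on we work modulo gauge. The solutions split into invariant *blocks*. There is a spin-2 block for each admissible root $\lambda_0\neq1-d$ of $\lambda a$, and a scalar block for each admissible root $\lambda_0\ne1-d$ of $c$. There is also one mixed block at $\lambda_0=1-d$, which is pure gauge unless $a(1-d)=c(1-d)=0$.

The order of the pole filters each block by subquotients of $\mathcal P(E_2,2)$ or $\mathcal P(E_0,0)$. By (20), different blocks have no constituent in common. The lowest states of the constituents lie in the following *lowest spaces*, together with the singlets of section 4.2:
$$
\begin{aligned}
(E_2,2):&\quad u_k=\mathrm{Res}\,y^{-k}\psi[\epsilon],&&1\le k\le n=\mathrm{ord}_{\lambda_0}(\lambda a),\\
(E_0,0),\ \lambda_0\ne1-d:&\quad u_k=\mathrm{Res}\,y^{-k}g\Phi[1],&&1\le k\le n=\mathrm{ord}_{\lambda_0}c,\\
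(d+1,1),\ \lambda_0=0:&\quad \tilde u_k=\mathrm{Res}\,y^{-k}\psi[(x\cdot\zeta)(\epsilon\cdot\zeta)],&&1\le k\le \mathrm{ord}_0(\lambda a)-1.
\end{aligned}\tag{25}
$$
Here $\epsilon$ is a constant polarization of the appropriate spin. In the last line $k=0$ is pure gauge, and the top value of $k$ is excluded by (23). The $\tilde u_k$ are the Proca log modes of [6] and their higher-rank versions. Each line is a Jordan chain, on which $X-\lambda_0$ lowers $k$ by one.

### 4.2 Mixing with the trace

Let $y=\lambda+d-1$, and suppose that $a=a_*y^{n_2}+\dots$ and $c=c_*y^{n_0}+\dots$ with $n_2,n_0\ge1$. For $p=(x\cdot\zeta)^2$ we have $\partial_i\partial_jp_{ij}=(d-1)(d+2)$. By Theorem 1, the $SO(d)$ singlets of energy $d+1$ in the mixed block are
$$h[f]=\mathrm{Res}\left\{\frac{d\,f_2\,\psi[(x\cdot\zeta)^2]}{(d-2)\,\lambda a}+\frac{f_0\,g\Phi[1]}{y\,c}\right\},\tag{26}$$
where $f=(f_2,f_0)$ is a pair of power series in $y$ with $f_2(0)=f_0(0)$.

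Such pairs form a ring, which contains $(a,c)$. By (21) and (24), $h[f]$ is pure gauge exactly when $f$ is a multiple of $(a,c)$ in this ring. With $y_2=(y,0)$ and $y_0=(0,y)$, the singlets thus form the algebra
$$\mathcal A=\mathbb C[y_2,y_0]\,\big/\,\big(y_2y_0,\ a_*y_2^{n_2}+c_*y_0^{n_0}\big),\qquad\dim\mathcal A=n_2+n_0.\tag{27}$$
The elements annihilated by both $y_2$ and $y_0$ are the multiples of $y_0^{n_0}$. Every nonzero ideal contains them.

The operator $X+d-1$ acts as $y_2+y_0$. By (19), $T=P_iP_jK_iK_j$ acts as $(8m(m+1),0)$ with $m=E_2-d$, and this has a simple zero at $y=0$. Hence $y_2$ and $y_0$ are real polynomials in $X$ and $T$. An invariant subspace of solutions therefore meets $\mathcal A$ in an ideal.

The Hamiltonian acts as
$$H-(d+1)=\frac{y_2}{d-2}+\frac{y_0}{d+2}+\dots$$
Let $N=\max(n_2,n_0)$. By (27), $(H-d-1)^N\neq0$ unless
$$n_2=n_0\qquad\text{and}\qquad(d-2)^Na_*=(d+2)^Nc_* .\tag{28}$$
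Outside this case there are modes growing like $\tau^N$. This is one power more than the rule of [4] for a decoupled $N$-fold root.

For example, quadratic gravity (11) with $\gamma=(d-1)\alpha$ has
$$a=\tfrac12\alpha\,y,\qquad c=-\frac{(d+1)\alpha+4d\beta}{2(d-1)}\,y.$$
When both are nonzero, their roots are simple. Nevertheless $h[1]$ is a log mode unless $(d^2+2)\alpha+2d(d+2)\beta=0$. The exception resembles the special gauge in which covariant electrodynamics in AdS has no logarithms [21].

## 5 Inner products

Let $J^\mu(h,h')$ be a covariant antisymmetric bilinear current with $\nabla\cdot J=h\cdot\mathcal Eh'-h'\cdot\mathcal Eh$. The symplectic form and the inner product are
$$\Omega(h,h')=\int_{\tau=0}\!\sqrt{-g}\,J^\tau(h,h'),\qquad\langle h,h'\rangle=-i\,\Omega(\bar h,h').\tag{29}$$

All covariant derivatives of a mode are $O(r^{-d/2-\delta})$. Killing vectors and their derivatives are $O(r)$, and the sphere at radius $r$ has area $O(r^{d-1})$. Hence any surface integral bilinear in modes and at most linear in a Killing vector vanishes at infinity. In particular (29) is invariant on solutions, so that $H$ and $X$ are self-adjoint and $K_i^\dagger=P_i$.

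We shall use Wald's lemma [22]. It states that a locally constructed current, linear in some field and conserved for all values of that field, equals $\nabla_\nu U^{\mu\nu}$ for a locally and covariantly constructed antisymmetric $U$. With the estimate above, two bilinear currents whose divergences agree identically have equal charges.

For example, $\nabla\xi\cdot\mathcal Eh'=\nabla\cdot(\xi\cdot\mathcal Eh')$ shows that gauge modes are orthogonal to all solutions. Likewise, (10) gives
$$\nabla\cdot J(t,g\phi)=(d-1)\nabla_\mu\big(t^{\mu\nu}\nabla_\nu\,c(X)\phi\big),$$
so that
$$\langle t,g\phi\rangle=0\qquad\text{if }c(X)\phi=0 .\tag{30}$$
Together with the self-adjointness of $X$, this shows that a block pairs only with the block of the same type at $\bar\lambda_0$.

**The Jordan chains:**

Define the kinetic polynomials
$$\Pi_2=\lambda\,a(\lambda),\qquad\Pi_0=-d(d-1)(\lambda+d-1)\,c(\lambda).$$
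Let $\chi_E$ denote $\psi_E[\epsilon]$ with $\bar\epsilon\cdot\epsilon=1$, or $g\Phi_E[1]$, for arbitrary $E$. We regard $\Pi_s$ as a function of $E$ through (18). Integrating $\nabla\cdot J$ over the slice $\tau=0$ gives
$$\langle\chi_E,\chi_{E'}\rangle=\frac{\Pi_s(E')-\Pi_s(\bar E)}{E'-\bar E}\;\beta_s\!\left(\frac{\bar E+E'}2\right),\tag{31}$$
where
$$\beta_0(E)=\pi^{d/2}\,\frac{\Gamma(E-\frac d2)}{\Gamma(E)},\qquad\beta_2(E)=\frac{E-1}{E+1}\,\beta_0(E).$$

Here $\beta_0(E)=\int\!\sqrt{-g}\,(\cosh\rho)^{-2E}$. For $\beta_2$, use $\bar e^i\cdot e^j=\delta^{ij}-2\varrho\,n^in^j$ with $\varrho=\tanh^2\rho$, which follows from (2). The angular average inserts the factor $1-4\varrho/d+8\varrho^2/(d(d+2))$. The radial averages of $\varrho$ and $\varrho^2$ are $d/(2E)$ and $d(d+2)/(4E(E+1))$.

Taking residues of (31) gives all inner products of the $u_k$. Let $\lambda_0$ be real, $E=E_s(\lambda_0)$ and $\Pi_s=\Pi_*y^n+\dots$. Since $X$ is self-adjoint, $\langle u_k,u_l\rangle$ depends only on $k+l$, and
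$$\langle u_k,u_l\rangle=\begin{cases}0,&k+l\le n,\\ (2E-d)\,\beta_s(E)\,\Pi_*,&k+l=n+1.\end{cases}\tag{32}$$
The factor multiplying $\Pi_*$ is positive. This triangular form is familiar from logarithmic multiplets [10, 23]. For complex $\lambda_0$ the same formula gives the pairing between conjugate blocks.

For the Proca modes, (19) and $P_i^\dagger=K_i$ give
$$\langle\tilde u_k,\tilde u_l\rangle=\sum_i\Big\langle\mathrm{Res}\,\frac{y^{-k}}{2m}\,\psi[\zeta_i\,\epsilon\cdot\zeta],\ \mathrm{Res}\,y^{-l}\psi[\zeta_i\,\epsilon\cdot\zeta]\Big\rangle .$$
Since $1/m=d/y+\dots$, this vanishes for $k+l\le n-1$ and has the sign of $\Pi_*$ for $k+l=n$. So the Proca chain has the form (32), with length $n-1$ and the same sign.

**The mixed singlets:**

Since $y_2$ and $y_0$ are self-adjoint, $\langle h[f],h[f']\rangle=\ell(\bar ff')$, where $\ell(f)=\langle h[1],h[f]\rangle$. Now $h[(0,c)]=g\,z^{d+1}$, and by (30) only the scalar part of $h[1]$ pairs with it. Equation (31) then gives $\ell((0,c))=-C$, where
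$$C=d(d-1)(d+2)\,\beta_0(d+1)>0.$$
With the relation in (27), we obtain
$$\ell(y_2^{n_2})=\frac{C}{a_*},\qquad\ell(y_0^{n_0})=-\frac{C}{c_*}.\tag{33}$$
In particular $\ell(\bar ff')$ is nondegenerate on $\mathcal A$.

The inner product is therefore nondegenerate on every lowest space. The solutions orthogonal to all others form an invariant subspace, which would have to meet a lowest space. So only the gauge modes decouple, as was found for critical gravity in [13].

## 6 Ghost-free truncations

A *ghost-free truncation* is a subspace $U$ of solutions that is invariant under the generators of $SO(2,d)$ and on which $\langle h,h\rangle\ge0$. Its *physical space* is its quotient by its null vectors.

We use the known unitarity bounds [24]. For $\mathrm{Re}\,E>d/2$, the representation $D(E,0)$ is unitary if and only if $E$ is real. For $s=1,2$, $D(E,s)$ is unitary if and only if $E\ge d+s-2$.

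We say that a real polynomial *rises* at a point if it changes sign there from negative to positive. The zero polynomial rises nowhere.

**Theorem 2.** *For any pair $(a,c)$, the physical space of every ghost-free truncation is isomorphic to a summand of the direct sum of the following representations, each taken once:*

1. *$D(E_2(\lambda),2)$, for each $\lambda\ge0$ at which $\lambda a$ rises;*
2. *$D(d+1,1)$, if $a$ rises at $0$;*
3. *$D(E_0(\lambda),0)$, for each admissible real root $\lambda$ of $c$ at which $-(\lambda+d-1)c$ rises;*
4. *a further $D(d+1,0)$, if $a(1-d)=0$ and $(\lambda+d-1)a$ rises at $1-d$.*

*There is a ghost-free truncation whose physical space is the whole sum.*

*Proof of the bound.* Since blocks share no constituent, $U$ is the direct sum of its intersections with them. Blocks with nonreal $\lambda_0$ consist of null vectors and do not contribute. The physical space is a finite orthogonal sum of unitary irreducible representations. The number of copies of $D(E,s)$ is at most the rank of the inner product on the intersection of $U$ with the corresponding lowest space, at fixed polarization.

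Consider a chain of length $n$ obeying (32). An invariant subspace meets it in the span of $u_1,\dots,u_k$ for some $k$, and there are three cases.

- If $2k\le n$, the inner product on this span vanishes.
- If $2k=n+1$, it has rank one and the sign of $\Pi_*$.
- If $2k>n+1$, it is indefinite, because $u_{n+1-k}$ is null and pairs with $u_k$.

So a chain contributes at most one copy, and only if its length is odd and $\Pi_*>0$. Together with the unitarity bounds, this gives items 1 and 2, and item 3 for $\lambda\ne1-d$.

In the mixed block $D(d-1,2)$ is not unitary, so only the ideal $I=U\cap\mathcal A$ matters. The operators $y_2$ and $y_0$ are nilpotent and self-adjoint, so they vanish on the positive definite quotient of $I$. For $f\in I$ and any $f'\in\mathcal A$ we thus have $\ell(y_2\bar ff\,f')=\ell(y_0\bar ff\,f')=0$. Nondegeneracy gives $y_2\bar ff=y_0\bar ff=0$, and hence
$$f=\sum_{2i\ge n_2}\alpha_i\,y_2^i+\sum_{2j\ge n_0}\gamma_j\,y_0^j .$$
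By (33),
$$\langle h[f],h[f]\rangle=C\left(\frac{|\alpha_{n_2/2}|^2}{a_*}-\frac{|\gamma_{n_0/2}|^2}{c_*}\right),\tag{34}$$
where a term is absent if its index is not an integer. The rank on $I$ is at most the number of positive terms. The first term is positive when $n_2$ is even and $a_*>0$, which is item 4. The second is positive when $n_0$ is even and $c_*<0$, which is item 3 at $\lambda=1-d$.

*Proof of attainment.* Suppose that for an invariant subspace $V$ of a block the ranks on the lowest spaces add up to one. Let $V^\perp$ be its orthogonal complement. Every constituent of $V/(V\cap V^\perp)$ contributes to these ranks, so this quotient is irreducible. Its invariant form is then unique up to scale. The form is positive definite if the representation is unitary and its lowest state has positive norm. It therefore suffices to exhibit such a $V$ for each item.

For item 1, and item 3 with $\lambda_0\ne1-d$, the length $n$ is odd. We take the TT or scalar modes annihilated by $(X-\lambda_0)^{(n+1)/2}$. They contain $u_k$ for $k\le(n+1)/2$. When $\lambda_0=0$ the TT modes also contain $\tilde u_k$ for $k\le(n-1)/2$, on which the form vanishes.

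For item 2, $n$ is even. We take the modes $\mathrm{Res}\,\psi[\tilde p]$ with a pole of order at most $n/2$ in $\tilde p$. They contain $u_k$ and $\tilde u_k$ for $k\le n/2$. The form vanishes on the former and has rank one on the latter.

For item 4, we take the modes $\mathrm{Res}\,\psi[\tilde p]$ with a pole of order at most $n_2/2$. They satisfy (23) and are null on the spin-2 chain. They meet $\mathcal A$ in the ideal generated by $y_2^{n_2/2}$, which has rank one by (34).

For item 3 at $\lambda_0=1-d$, we take the modes $g\phi$ with $(X+d-1)^{n_0/2+1}\phi=0$. These obey $c(X)\phi=0$ and meet $\mathcal A$ in the ideal generated by $y_0^{n_0/2}$.

All these subspaces are mutually orthogonal, the last two by (30). Their sum is the required truncation.

*The cases $c\equiv0$ and $a\equiv0$.* If $c\equiv0$, as in conformal gravity, every $g\phi$ is a solution. By (10) and (30) it is orthogonal to all solutions. We may then replace a truncation by the TT solutions that differ from its elements by such fields, without changing the physical space. Their equation and inner product depend only on $a$. We may therefore replace $c$ by $\lambda+d-1$, which adds nothing to the list and leaves the maximal truncation TT.

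If $a\equiv0$, the TT fields are null and the roles are exchanged. We then replace $a$ by $-(\lambda+d-1)$, which again adds nothing. If both polynomials vanish there is nothing to prove. ∎

**Even rank:**

For polycritical gravity of even rank, $a$ rises at zero exactly when $c<0$. For the conventional sign $c>0$, Theorem 2 proves that no truncation has a physical state, in agreement with [10, 13]. For the opposite overall sign there is a unitary massive vector $D(d+1,1)$, contrary to the general conclusions drawn there.

At rank two this truncation is the invariant space of Einstein and Proca modes of [6], and the Einstein modes are its null vectors. The Proca action, and the sign that it requires, were noted in [6, 25].

**Odd rank:**

In the massless spin-2 block, the falloff $h=O(r^{-d}\log^{k-1}r)$ admits $u_j$ and $\tilde u_j$ for $j\le k$. Keeping the graviton requires $k=(n+1)/2$. For $n\ge3$ the Proca chain, of length $n-1$, is then indefinite. For example, in tricritical gravity the falloff $r^{-d}\log r$ admits both $\tilde u_1$ and $\tilde u_2$, and a combination of them has negative norm.

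Stronger conditions on $h_{za}$ do not help, since these components can be gauged away without changing the leading term. Thus no such falloff gives a ghost-free graviton when $n\ge2$. The unitary subsector of odd rank also requires the coefficient of the leading logarithm to be conserved.

## 7 Critical gravities at second order

We call a theory *critical* if $\lambda a$ has a zero of finite order $n\ge2$ at $\lambda=0$. The other roots and the interactions are arbitrary. Let $\mathcal E'$ be the operator associated with the pair
$$(a',c')=\Big(\frac{a}{\lambda},\ \frac{c}{1-d}\Big).$$
It has the same solutions as $\mathcal E$, except that the rank of the massless spin-2 block is lowered by one. Generalizing the factorization used in [9, 10], we have
$$\mathcal E=\mathcal G\,\Big(1-\frac1d\,g\,\mathrm{tr}\Big)\,\mathcal E'.\tag{35}$$

On TT and gauge modes (35) is immediate. On $g\phi$, (7) and (10) give
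$$\Big(1-\frac1d\,g\,\mathrm{tr}\Big)\mathcal E'(g\phi)=(d-1)(\nabla\nabla-g)\,c'(X)\phi,$$
and $\mathcal G$ maps this to $(d-1)\mathcal R^\dagger c(X)\phi$, as required. By (12), the identity holds on all modes. Modes realize arbitrary finite jets at a point, so it holds for the differential operators themselves.

We say that a smooth field $k$ has *no top logarithm* if, on the slice $\tau=0$,
$$\mathcal E'k=o(r^{-d}),\qquad\nabla\mathcal E'k=o(r^{-d}).\tag{36}$$
This condition is gauge invariant, and every mode $u$ in a ghost-free truncation satisfies it. Only the massless spin-2 block needs checking, and there (22) gives $\mathcal E'u=\mathrm{Res}\,\psi[p/\lambda]$. If $p(0)\neq0$, the lowering operators turn $p(0)$ into a nonzero constant. The truncation would then contain the whole chain $u_1,\dots,u_n$, which is indefinite. So $p(0)=0$, and $\mathcal E'u=O(r^{-d-1})$ by (21).

Now let $u$ be any mode solving $\mathcal Eu=0$, put $h=u+\bar u$, and expand
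$$\frac{\delta S}{\delta g_{\mu\nu}}\big[g+\varepsilon h+\varepsilon^2k\big]=\sqrt{-g}\,\Big(\varepsilon\,\mathcal Eh+\varepsilon^2\big(\mathcal Ek+Q(h)\big)+\dots\Big)^{\mu\nu}.$$
The second-order equation is $\mathcal Ek=-Q(h)$.

For its solutions, (36) includes the usual meaning of the words. Suppose that
$$k=r^{-d}\sum_{j\le n-2}k_j(\tau,n^i)\log^jr+O(r^{-d-\delta}),$$
and that the expansion may be differentiated. We have $\theta=-r\partial_r+O(r^{-2})\partial_\tau$, while $z\partial_i$ improves the falloff by one power. Consider $\sigma=\mathcal E'k$ at order $r^{-d}$.

- Its traceless $ij$ part vanishes, because on that part $\mathcal E'$ acts as $a(\theta(\theta-d))$, which contains $(\theta-d)^{n-1}$.
- Its trace vanishes, because (10) gives $(1-d)\,\mathrm{tr}\,\sigma=-\mathrm{tr}\,Q=o(r^{-d})$.
- Its $za$ components then vanish by $\nabla\cdot\sigma=0$, since $\theta-d-1$ is invertible at this order.

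Hence (36) holds.

**Theorem 3.** *In a critical theory, suppose that $\mathcal Ek=-Q(u+\bar u)$ has a smooth solution with no top logarithm. Then $\langle u,Hu\rangle=0$. In particular, if $u$ belongs to a ghost-free truncation, it is a null vector. If every element of an invariant space of solutions has such a continuation, the inner product vanishes identically on that space.*

*Proof.* We relate the second-order charge to the canonical energy, as in [26] for Einstein gravity. Let $\eta=\partial_\tau$. The Bianchi identity of the full theory gives, for any metric $\hat g$,
$$\partial_\mu\Big(\frac{\delta S}{\delta\hat g_{\mu\nu}}\,\hat g_{\nu\rho}\,\eta^\rho\Big)=\frac12\,\frac{\delta S}{\delta\hat g_{\mu\nu}}\,\mathcal L_\eta\hat g_{\mu\nu}.$$
Put $\hat g=g+\varepsilon h$ with $h$ arbitrary. At order $\varepsilon^2$ this becomes
$$\nabla_\mu\big(Q^{\mu\nu}\eta_\nu+(\mathcal Eh)^{\mu\nu}h_{\nu\rho}\eta^\rho\big)=\tfrac12\,\mathcal Eh\cdot\mathcal L_\eta h .$$
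Since $\mathcal L_\eta$ commutes with $\mathcal E$, we also have
$$\nabla\cdot J(h,\mathcal L_\eta h)=\nabla_\mu\big(\eta^\mu\,h\cdot\mathcal Eh\big)-2\,\mathcal Eh\cdot\mathcal L_\eta h .$$
Thus the current
$$J^\mu(h,\mathcal L_\eta h)-\eta^\mu\,h\cdot\mathcal Eh+4\big(Q^{\mu\nu}\eta_\nu+(\mathcal Eh)^{\mu\nu}h_{\nu\rho}\eta^\rho\big)$$
is conserved identically. We polarize it in $h$ and apply Wald's lemma and the surface estimate of section 5. Its charge vanishes, so on shell
$$\Omega(h,\partial_\tau h)=-4\int\!\sqrt{-g}\,Q^{\tau\nu}\eta_\nu=4\int\!\sqrt{-g}\,(\mathcal Ek)^{\tau\nu}\eta_\nu .$$

Two modes that solve the linearized equation have zero symplectic product, since $\Omega$ is invariant under $H$ and their energies cannot add up to zero. Using $\partial_\tau u=-iHu$ and (35), we arrive at
$$\langle u,Hu\rangle=2\int\!\sqrt{-g}\,(\mathcal G\hat\sigma)^{\tau\nu}\eta_\nu,\qquad\hat\sigma=\Big(1-\frac1d\,g\,\mathrm{tr}\Big)\mathcal E'k.\tag{37}$$

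For any symmetric $\hat\sigma$ one has $(\mathcal G\hat\sigma)^{\mu\nu}\eta_\nu=\nabla_\nu\mathcal F^{\mu\nu}$, where the antisymmetric Abbott–Deser potential $\mathcal F$ is a combination of $\eta\nabla\hat\sigma$ and $\hat\sigma\nabla\eta$ [27]. Under (36), its integral over a large sphere is $r^{d-1}\cdot r\cdot o(r^{-d})$, which tends to zero. Hence $\langle u,Hu\rangle=0$.

On the physical space of a ghost-free truncation $H>d/2$, so $u$ is null. For the last statement, polarization gives $\langle u,Hu'\rangle=0$ for all $u,u'$ in the space, and $H$ is invertible on it. ∎

## 8 Conclusions and discussions

The normalizable positive-energy modes of any local metric theory around AdS$_D$, $D\ge4$, are fixed by two polynomials and are given by (22). The trace can be separated from the spin-2 modes everywhere except at the partially massless point. There the constraint (23) ties them together, and generically produces a higher power of the logarithm than either sector has alone.

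Theorem 2 reduces the search for ghost-free truncations to locating sign changes of polynomials. Spin-2 modes of negative mass square, although tachyon-free above the bound of [4], never survive as spin-2 particles. At the massless point one can keep a graviton for odd rank or a massive vector for even rank, given the right sign. At the partially massless point the parity rule for scalars is reversed, and they survive only at roots of even multiplicity.

Theorem 3 shows that, in a critical theory, these truncations exist only at the linearized level. Every ghost-free truncation obeys (36), while the second-order correction to each of its physical states violates it. No choice of rank, additional massive modes or interaction vertices avoids this.

We have not treated $D=3$, matter fields, or modes with $\mathrm{Re}\,E\le d/2$. The last class includes the Breitenlohner–Freedman bound itself and the alternative boundary conditions, for which boundary terms must be added to (29). Theorem 3 also does not decide whether the truncations of noncritical theories survive interactions.
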